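\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{examples}[thm]{Examples}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\Gg}{{\mathcal G}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\Aa}{{\mathcal A}}
\newcommand{\bM}{\beta_s^*M}
\newcommand{\cl}{\operatorname{Cl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\lc}{\operatorname{lc}}
\newcommand{\p}{{\tt p}}
\renewcommand{\t}{{\tt t}}
\newcommand{\veps}{\varepsilon}
\newcommand{\ol}{\overline}
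\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\op}[1]{\langle#1\rangle}

\begin{document}

\title[Metrizable subspaces of the semialgebraic Stone--\v{C}ech compactification]{On the metrizable subspaces of the semialgebraic Stone--\v{C}ech compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bM$ be the semialgebraic Stone--\v{C}ech compactification of a semialgebraic set $M$. Fernando and Gamboa found the points of $\bM$ that have a metrizable neighborhood. In this work we determine all the metrizable subspaces of $\bM$. A closed subspace $Z$ is metrizable if and only if the extension of each bounded semialgebraic function takes countably many values on $Z\setminus M$. This happens exactly when some homeomorphism of $\bM$ that preserves $M$ carries $Z\setminus M$ into the set of points associated with formal paths. For an arbitrary subspace we compute the weight and give a necessary and sufficient condition for metrizability. In addition, $\bM$ is first countable at every point and its group of homeomorphisms has finitely many orbits.
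\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $M\subset\R^m$ be a semialgebraic set, that is, a finite union of solution sets of finite systems of polynomial equations and inequalities. By a \emph{semialgebraic map} we mean a continuous map with semialgebraic graph. The bounded semialgebraic functions on $M$ form a ring $\Ss^*(M)$, whose maximal spectrum $\bM$ is the \emph{semialgebraic Stone--\v{C}ech compactification} of $M$. Each $f\in\Ss^*(M)$ has a continuous extension $\wh f:\bM\to\R$. After a semialgebraic homeomorphism $M$ becomes bounded, and we assume this throughout.

The \emph{remainder} $\partial M:=\bM\setminus M$ contains two distinguished subsets $\wt\partial M\subset\wh\partial M$. Their points are obtained by taking limits along semialgebraic and formal paths respectively (see \ref{paths}). We write $\Gg$ for the group of all homeomorphisms $h$ of $\bM$ with $h(M)=M$.

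\subsection{Metrizability in maximal spectra}
Fernando and Gamboa proved in \cite[5.17]{fg1} that $\bM$ is metrizable exactly when the set $M_{\geq2}$ of points of local dimension $\geq2$ is compact, and then $\partial M$ is finite. In \cite[Thm.~4.12]{fg2} they obtained the local version: \emph{a point has a metrizable neighborhood in $\bM$ if and only if it lies in the locally compact part $M_{\lc}$ of $M$ or it is one of the finitely many points of $\partial M$ adherent to the one-dimensional part of $M$}. They also showed that the points of $M\cup\wh\partial M$ have countable bases of neighborhoods \cite[4.8, 4.9]{fg2}, and that the remaining points are dense in $\partial M_{\geq2}$ \cite[4.3]{fg2}.

\subsection{Main results}
We replace neighborhoods by arbitrary subspaces. For closed subspaces the answer is that, up to homeomorphisms of $\bM$, formal paths account for all the metrizable ones.

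\begin{thm}\label{closed}
For a closed subset $Z$ of $\bM$ the following are equivalent:
\begin{itemize}
\item[(i)] $Z$ is metrizable.
\item[(ii)] $\wh f(Z\setminus M)$ is countable for each $f\in\Ss^*(M)$.
\item[(iii)] There exists $h\in\Gg$ such that $h(Z)\subset M\cup\wh\partial M$.
\end{itemize}
\end{thm}

The theorem of Fernando and Gamboa corresponds to the case of a closed neighborhood (Remark \ref{recover}). In general $h|_M$ cannot be semialgebraic, because semialgebraic homeomorphisms preserve $\wh\partial M$. If $Z$ is not closed, (iii) may fail even for a separable metrizable $Z$ (Examples \ref{ex}). The criterion by values of functions, however, extends to all subspaces. Denote with $w(Z)$ the least infinite cardinal $\kappa$ such that $Z$ has a basis with at most $\kappa$ elements.

\begin{thm}\label{arbitrary}
Let $Z$ be any subspace of $\bM$. Then
$$
w(Z)=\aleph_0+\sup\{|\wh f(Z\setminus M)|:\ f\in\Ss^*(M)\}.
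$$
In addition, the following are equivalent:
\begin{itemize}
\item[(i)] $Z$ is metrizable.
\item[(ii)] $Z$ is paracompact and, for each $f\in\Ss^*(M)$, the set $Z\setminus M$ is a countable union of closed subsets $A$ of $Z$ such that $\wh f|_A$ is locally constant.
\item[(iii)] For each $f\in\Ss^*(M)$ the graph of $\wh f|_{Z\setminus M}$ is covered by sets $O_i\times\{c_i\}$, where $c_i\in\R$ and $(O_i)_{i\in I}$ is a $\sigma$-locally finite indexed family of open subsets of $Z$.
\end{itemize}
\end{thm}

For instance, $\wh\partial M$ itself is metrizable if and only if $(M\setminus M_{\lc})_{\geq2}$ is compact (Corollary \ref{formal}). Applied to single points, our methods show that $\bM$ has finitely many local topological types, and that no topological property tells a general point of $\partial M$ from all the points of $\wt\partial M$.

\begin{thm}\label{local}
The space $\bM$ is first countable. The group $\Gg$ has finitely many orbits in $\bM$, and each orbit contained in $\partial M$ meets $\wt\partial M$.
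\end{thm}

\subsection{Related work}
Countable subfields govern metrizability in other valuation-theoretic spaces. Kuhlmann, Machura and Osiak \cite{kmo} proved that for a real closed field $R$ the space of $\R$-places of $R(X)$ is metrizable if and only if $R$ has a countable dense subfield. Homeomorphisms between subspaces of that space are studied in \cite{k}. The idea of descending a point to a small subfield appears in Poineau's work on Berkovich spaces \cite{p}. Our notion of rational point is a form of the tameness condition of Marker and Steinhorn \cite{ms}. The counting of locally extremal values in Theorem \ref{weight} is a known argument, see \cite{bgn}. The limit construction of Section \ref{s4} follows the classical scheme for taming Cantor sets, as in \cite{bi}.

\subsection*{Structure of the article}
Section \ref{s2} fixes the notation and describes the points of $\bM$ by means of real closed extensions of $\R$. In Section \ref{s3} we study the fields over which a point is defined and prove Theorem \ref{arbitrary}. In Section \ref{s4} we construct homeomorphisms of $\bM$ and prove Theorems \ref{closed} and \ref{local}. The Appendix shows that closedness and paracompactness cannot be omitted from our statements.

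\section{Preliminaries on the semialgebraic Stone--\v{C}ech compactification}\label{s2}

We write $\cl(A)$ for Euclidean closures and $\ol A$ for closures in $\bM$, and we put $\dist(x,\varnothing):=+\infty$. We use freely the Tarski--Seidenberg principle, the triangulation theorem \cite[9.2.1]{bcr} and \L ojasiewicz's inequality \cite[2.6.7]{bcr}: \emph{if $f,g$ are semialgebraic functions on a compact semialgebraic set and $g$ vanishes wherever $f$ does, then $|g|^N\leq c|f|$ for some $N,c>0$}.

\subsection{Representation of points}\label{points}
We take the following facts from \cite[\S2.3]{fg2}. The space $\bM$ is a Hausdorff compactification of $M$ and the sets $\{\wh f\neq0\}$ form a basis. If $C,C'$ are closed semialgebraic subsets of $M$, then $\ol C\cong\beta_s^*C$ and
\begin{equation}\label{meet}
\ol{C\cap C'}=\ol C\cap\ol{C'}.
\end{equation}
Each semialgebraic homeomorphism of $M$ extends to an element of $\Gg$, which we denote with the same letter. For an open set $W\subset\bM$ let $G(W)$ be the group of those extensions that are the identity outside $W$.

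For an open semialgebraic subset $U$ of $M$ put $\op{U}:=\bM\setminus\ol{M\setminus U}$. We have $\ol C\subset\op{U}\subset\ol U$ whenever $C\subset U$ is a closed semialgebraic subset of $M$. The sets $\op{U}$ form a basis of $\bM$, as one sees by taking $U=\{f>1/2\}$.

Let $F\supset\R$ be a real closed field. A subscript $F$ denotes the extension of a semialgebraic set to $F$; extensions of functions keep their names. We say that $\p\in M_F$ \emph{represents} $\xi\in\bM$ if
$$
\xi\in\ol C\iff\p\in C_F\qquad\text{for every closed semialgebraic subset $C$ of $M$}.
$$
Closure commutes with finite unions and, by \eqref{meet}, with finite intersections of these sets. Thus any finitely many of the conditions imposed on $\p$ hold at some point of $M$. By the compactness theorem every $\xi$ is represented over some $F$. We then have $\xi\in\op{U}$ if and only if $\p\in U_F$. Moreover, $\wh f(\xi)=\st(f(\p))$, where $\st(a)$ is the real number infinitely close to $a$.

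\subsection{Formal and semialgebraic paths}\label{paths}
Let $F_1$ be the field of real Puiseux series in $\t$ and let $F_0$ be its subfield of algebraic series. If $\alpha\in M_{F_1}$ and $\alpha(0)\notin M$, the kernel of $f\mapsto\st(f(\alpha))$ is a point $[\alpha]\in\partial M$. These points form $\wh\partial M$, and those with $\alpha\in M_{F_0}$ form $\wt\partial M$, see \cite[\S3]{fg2}. In the latter case $\alpha$ is the germ at $0^+$ of a semialgebraic path.

The point $\alpha$ represents $[\alpha]$. Indeed, if $\alpha\in C_{F_1}$, then $\wh f([\alpha])=0$ for each $f$ vanishing on $C$, so $[\alpha]\in\ol C$. If $\alpha\notin C_{F_1}$, then for large $N$ the extension of
$$
C':=\{x\in M:\ \dist(x,C)\geq\|x-\alpha(0)\|^N\}
$$
contains $\alpha$. As $C\cap C'=\varnothing$, we get $[\alpha]\notin\ol C$ from \eqref{meet}. Consequently $\wh\partial M$ and $\wt\partial M$ consist of the points of $\partial M$ that are represented over $F_1$ and $F_0$ respectively. In particular, semialgebraic homeomorphisms preserve them.

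\subsection{A partition of the remainder}\label{layers}
The points of $M$ without compact neighborhoods in $M$ form the closed semialgebraic subset
$$
\rho_1(M):=M\setminus M_{\lc}=M\cap\cl(\cl(M)\setminus M),
$$
see \cite[2.1]{fg2}. Define $M_0:=M$ and $M_{j+1}:=\rho_1(M_j)$. Dimensions decrease, so $M_j=\varnothing$ for large $j$. The function
$$
\delta_j:=\min\{1,\dist(\cdot,\cl(M_j)\setminus M_j)\}\in\Ss^*(M)
$$
is positive on $M_j\setminus M_{j+1}$. Its extension vanishes on $\ol{M_j}\setminus M$, because $M_j\cap\{\delta_j\geq\veps\}$ is compact for each $\veps>0$. Thus $\partial M$ is the disjoint union of the finitely many sets
$$
D_j:=\ol{M_j}\setminus(M\cup\ol{M_{j+1}})=(\ol{M_j}\cap\{\wh\delta_j=0\})\setminus\ol{M_{j+1}}.
$$
Each $D_j$ is invariant under $\Gg$ and closed in $\bM\setminus\ol{M_{j+1}}$.

\section{Fields of definition and metrizability of subspaces}\label{s3}

\subsection{Rational points}
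Fix a countable real closed field $K_0\subset\R$ over which $M$ is defined. The letter $K$ will denote a real closed field with $K_0\subset K\subset\R$. Let $\Ss^*_K(M)$ be the set of functions in $\Ss^*(M)$ whose graph is defined over $K$; it has the cardinality of $K$. We call $\xi\in\bM$ \emph{$K$-rational} if $\wh f(\xi)\in K$ for all $f\in\Ss^*_K(M)$.

\begin{lem}\label{cofinal}
Let $S\subset M$ be a semialgebraic set defined over $K$.
\begin{itemize}
\item[(i)] There is a sequence of open semialgebraic subsets $U_k\supset S$ of $M$, defined over $K$, such that each open semialgebraic subset $U\supset S$ of $M$ contains some $U_k$.
\item[(ii)] If $S$ is closed in $M$, then $\bM\setminus\ol S=\bigcup_k\ol{M\setminus U_k}$.
\end{itemize}
In particular, each set $D_j$ is $\sigma$-compact.
\end{lem}
\begin{proof}
(i) Write $S$ as a finite union of locally closed semialgebraic sets $S_i$ defined over $K$. Put $r_i:=\min\{1/2,\dist(\cdot,\cl(S_i)\setminus S_i)\}$, which is positive on $S_i$, and
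$$
U_k:=\bigcup_i\bigcup_{x\in S_i}\{y\in M:\ \|y-x\|<r_i(x)^k\}.
$$
We may assume $U\neq M$. On the compact set $\cl(S_i)$ the function $r_i$ vanishes wherever $\dist(\cdot,M\setminus U)$ does. As $r_i\leq1/2$, \L ojasiewicz's inequality gives $r_i^k\leq\dist(\cdot,M\setminus U)$ on $S_i$ for all $i$ if $k$ is large. Then $U_k\subset U$.

(ii) One inclusion follows from \eqref{meet}. If $\xi\notin\ol S$, pick $f\in\Ss^*(M)$ with $\wh f(\xi)=1$ and $f|_S=0$. Some $U_k$ lies in $\{f<1/2\}$, so $\xi\in\ol{M\setminus U_k}$.
\end{proof}

\begin{prop}\label{basis}
Assume that $\xi$ belongs to $M$ or is $K$-rational. Then the sets $\{\wh f\neq0\}$ with $f\in\Ss^*_K(M)$ and $\wh f(\xi)\neq0$ form a basis of neighborhoods of $\xi$ in $\bM$.
\end{prop}
\begin{proof}
Let $\p\in M_F$ represent $\xi$ and let $\xi\in\op{U}$. It is enough to find a semialgebraic set $S\subset U$ defined over $K$ with $\p\in S_F$. Indeed, Lemma \ref{cofinal}(i) then provides an open subset $V$ of $M$ with $S\subset V\subset U$. Part (ii), applied to $M\setminus V$, provides a closed subset $C\subset V$ of $M$ with $\xi\in\ol C$. Both are defined over $K$. The function
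$$
f:=\frac{\dist(\cdot,M\setminus V)}{\dist(\cdot,M\setminus V)+\dist(\cdot,C)}
$$
(or $f:=1$ if $V=M$) satisfies $\xi\in\{\wh f\neq0\}\subset\op{U}$.

If $\xi\in M$, take for $S$ the trace on $M$ of a small rational ball containing $\xi$. Assume from now on that $\xi$ is $K$-rational.

We claim: \emph{if $P,Q\in K[x]$ satisfy $|P(\p)|\leq|Q(\p)|\neq0$, then $\st(P(\p)/Q(\p))\in K$}. By Lemma \ref{cofinal}(ii) there is a closed subset $C'$ of $M$, defined over $K$, such that $\p\in C'_F$ and $Q$ has no zero on $C'$. Let $g$ be the truncation to $[-1,1]$ of $PQ/(Q^2+\dist(\cdot,C'))$. Then $g\in\Ss^*_K(M)$ and $g(\p)=P(\p)/Q(\p)$. The claim follows because $\wh g(\xi)\in K$.

The coefficients in a description of $U$ are algebraic over $K(c)$ for some tuple $c\in\R^n$ that is algebraically independent over $K$. By quantifier elimination $U=\{x:\ (x,c)\in T\}$, where $T\subset\R^{m+n}$ is described by sign conditions on finitely many polynomials $P_i\in K[x,y]$. For each $i$ such that $P_i(\p,y)\in F[y]$ is not zero, divide this polynomial by a coefficient of greatest absolute value and apply $\st$ to the coefficients. By the claim we obtain a non-zero polynomial $R_i\in K[y]$, so $R_i(c)\neq0$.

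Let $\Delta$ be a product of compact intervals with rational ends that contains $c$ and on which no $R_i$ vanishes. On $\Delta_F$ the normalized polynomial differs from $R_i$ by an infinitesimal. Hence every $P_i(\p,y)$ has constant sign on $\Delta_F$. As $(\p,c)\in T_F$, we deduce $\{\p\}\times\Delta_F\subset T_F$. The set $S:=\{x\in M:\ \{x\}\times\Delta\subset T\}$ has the required properties.
\end{proof}

\subsection{Weight of a subspace}
The second assertion of the next lemma is essentially \cite[4.10(i)]{fg2}.

\begin{lem}\label{extremum}
Let $f\in\Ss^*(M)$ and $\xi\in D_j$. Then $\wh f|_{D_j}$ has a local minimum or a local maximum at $\xi$. If $\xi\in\wh\partial M$, then $\wh f|_{D_j}$ is constant near $\xi$.
\end{lem}
\begin{proof}
Let $\p$ represent $\xi$ and put $c:=\wh f(\xi)$. As $\p$ lies in the extension of $M_j\setminus M_{j+1}$, we have $\delta_j(\p)>0$. Changing the sign of $f$ if necessary, assume $f(\p)\geq c$. Then $\xi\in\op{U}$ for $U:=\{f+\delta_j>c\}$. Since $\wh\delta_j=0$ on $D_j$, we have $\wh f\geq c$ on $\op{U}\cap D_j$. If $\p\in M_{F_1}$, then $|f(\p)-c|^N<\delta_j(\p)$ for some $N$, and we use $U:=\{|f-c|^N<\delta_j\}$ instead.
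\end{proof}

\begin{thm}\label{weight}
For each $Z\subset\bM$ the following cardinals coincide: the weight $w(Z)$, the cardinal $\kappa:=\aleph_0+\sup_f|\wh f(Z\setminus M)|$, and the least cardinality $\mu$ of a field $K$ such that all points of $Z\setminus M$ are $K$-rational.
\end{thm}
\begin{proof}
Fix a basis of $Z$. By Lemma \ref{extremum} each value of $\wh f$ on $Z\cap D_j$ is the minimum or the maximum of $\wh f$ on $O\cap D_j$ for some basic set $O$. Thus $\kappa\leq w(Z)$. Proposition \ref{basis} gives $w(Z)\leq\mu$.

Finally, let $K_{n+1}$ be the real closure of the field generated over $K_n$ by the sets $\wh f(Z\setminus M)$ with $f\in\Ss^*_{K_n}(M)$. Inductively $|K_n|\leq\kappa$. All points of $Z\setminus M$ are rational over $\bigcup_nK_n$, so $\mu\leq\kappa$.
\end{proof}

A continuous pseudometric $d$ on $\bM$ is \emph{adapted to} $Z$ if for each $\xi\in Z$ the $d$-balls centered at $\xi$ form a basis of neighborhoods of $\xi$ in the whole space $\bM$.

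\begin{cor}\label{adapted}
If $Z\subset\bM$ is second countable, there exists a pseudometric adapted to $Z$, and $Z\setminus M$ is zero-dimensional. In particular, $\bM$ is first countable.
\end{cor}
\begin{proof}
Take a countable field $K$ as in Theorem \ref{weight} and enumerate $\Ss^*_K(M)=\{f_1,f_2,\ldots\}$. By Proposition \ref{basis} the pseudometric
$$
d(\xi,\eta):=\sum_k2^{-k}\min\{1,|\wh f_k(\xi)-\wh f_k(\eta)|\}
$$
is adapted to $Z$. The traces of the sets $\{\wh f>r\}$ with $r\notin\wh f(Z\setminus M)$ form a basis of open and closed subsets of $Z\setminus M$. For the last assertion let $Z$ be a singleton.
\end{proof}

\subsection{Metrizability of an arbitrary subspace}

\begin{proof}[Proof of Theorem \ref{arbitrary}]
The formula for the weight is part of Theorem \ref{weight}.

(i) $\Rightarrow$ (ii) Metrizable spaces are paracompact. Fix a metric $d$ for $Z$. By Lemma \ref{cofinal} the remainder is a countable union of compact sets $X$, each contained in some $D_j$. For such an $X$ and $n\geq1$ define
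$$
A^\pm_{X,n}:=\{\xi\in Z\cap X:\ \pm\wh f(\eta)\geq\pm\wh f(\xi)\text{ for all $\eta\in Z\cap X$ with $d(\xi,\eta)<1/n$}\}.
$$
These sets are closed in $Z$ by continuity, and they cover $Z\setminus M$ by Lemma \ref{extremum}. The function $\wh f$ takes the same value at two points of one of these sets whose distance is less than $1/n$.

(ii) $\Rightarrow$ (iii) Let $A$ be one of the closed sets in (ii). By paracompactness $Z$ has a locally finite cover by open sets $O$ such that $\wh f$ takes at most one value on $O\cap A$. Attach that value to each $O$ that meets $A$, and let $A$ vary.

(iii) $\Rightarrow$ (i) By the Nagata--Smirnov theorem \cite[4.4.7]{e} it suffices to find a $\sigma$-locally finite basis of $Z$. We use repeatedly the following remark on indexed families: if $(O_i)_i$ is $\sigma$-locally finite and so is $(O_{ij})_j$ for each $i$, then so is $(O_i\cap O_{ij})_{i,j}$.

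For each $f$ let $\Aa_f$ be a family of pairs $(O_i,c_i)$ as in (iii). For $c\in\R^n$ let $K_c$ be the real closure of $K_0(c)$, which is countable. Let $\Aa_0$ consist of $Z$ paired with the empty tuple. Let $\Aa_{n+1}$ be the family of the pairs
$$
(O\cap O',(c,c'))\quad\text{where}\quad(O,c)\in\Aa_n,\quad f\in\Ss^*_{K_c}(M),\quad(O',c')\in\Aa_f.
$$
By the remark, the sets $O\cap\{\wh g\neq0\}$ with $(O,c)\in\bigcup_n\Aa_n$ and $g\in\Ss^*_{K_c}(M)$ form a $\sigma$-locally finite family $\mathcal B$. By Proposition \ref{basis} it contains a basis of neighborhoods of each point of $Z\cap M$.

Let $\xi\in Z\setminus M$. Choose recursively functions $f_{n+1}$ defined over $K_{(c_1,\ldots,c_n)}$, where $c_i:=\wh f_i(\xi)$. By a diagonal enumeration we arrange that each function of $\Ss^*(M)$ defined over one of these fields occurs in the sequence. Then $\xi$ is rational over the union of these fields. By induction, for each $n$ there is a pair $(O,(c_1,\ldots,c_n))\in\Aa_n$ with $\xi\in O$. By Proposition \ref{basis} the family $\mathcal B$ contains a basis of neighborhoods of $\xi$, as required.
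\end{proof}

\begin{cor}\label{formal}
Each of the spaces $\wh\partial M$ and $\wt\partial M$ is metrizable if and only if $\rho_1(M)_{\geq2}$ is compact.
\end{cor}
\begin{proof}
Recall that $M_1=\rho_1(M)$. If $(M_1)_{\geq2}$ is compact, $E:=\partial M\setminus D_0=\partial M_1$ is finite by \cite[5.17]{fg1}. Take closed neighborhoods $N_k$ of $E$ with $\bigcap_kN_k=E$. By Lemma \ref{extremum}, for each $k$ the sets $(\wh\partial M\setminus N_k)\cap\{\wh f=c\}$, $c\in\R$, form a locally finite family of open subsets of $\wh\partial M$. Adding one open set for each point of $E$, we obtain condition (iii) of Theorem \ref{arbitrary} for $\wh\partial M$.

Otherwise $\beta_s^*M_1$ is not metrizable. We have $\wh f(\wt\partial M_1)=\wh f(\partial M_1)$ for all $f\in\Ss^*(M_1)$ by \cite[4.1(i)]{fg2}, so $\wt\partial M_1$ is not second countable by Theorem \ref{weight}. The set $M_1$ lies in the closure of $\partial M$, in which $\wt\partial M$ is dense \cite[4.1(iii)]{fg2}. As $M_1$ is separable and $\bM$ is first countable, $\ol{M_1}\subset\ol A$ for some countable $A\subset\wt\partial M$. Then $A\cup\wt\partial M_1\subset\wt\partial M$ is separable and not second countable, hence not metrizable.
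\end{proof}

\section{Homeomorphisms of the maximal spectrum}\label{s4}

Our aim is to move compact metrizable subsets of $\partial M$ into $\wh\partial M$. We first show that semialgebraic homeomorphisms push such a set arbitrarily close to finitely many semialgebraic paths. We then iterate this and pass to the limit.

\subsection{Boxes}\label{boxes}
A triangulation of $\cl(M)$ compatible with $M$ identifies $M$ with a union of open faces of a standard simplex, whose barycentric coordinates we denote with $\lambda_v$. Let $\sigma\subset M$ be an open simplex with ordered vertices $v_0,\ldots,v_q$, where $q\geq1$. On $\{\lambda_{v_0}>0\}$ we use the coordinates
$$
t:=\lambda_{v_1}/\lambda_{v_0},\qquad x_l:=\lambda_{v_l}/\lambda_{v_0}\quad(2\leq l\leq q),\qquad z:=(\lambda_v/\lambda_{v_0})_{v\neq v_0,\ldots,v_q}.
$$
They identify the open subset $M\cap\{\lambda_{v_0}\cdots\lambda_{v_q}>0\}$ of $M$ with $(0,\infty)^q\times\Gamma$, where $\Gamma$ contains $0$ and is stable under multiplication by positive scalars. The simplex $\sigma$ corresponds to $z=0$. We write $|\cdot|$ for the maximum norm.

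Let $\veps>0$, let $n\geq1$ be an integer and let $a_l,b_l$ be semialgebraic functions on $[0,\veps]$ with $0<a_l<b_l$ on $(0,\veps]$. Assume that
\begin{equation}\label{star}
\text{no point $(0,x,0)$ with $a_l(0)\leq x_l\leq b_l(0)$ for all $l$ belongs to $M$.}
\end{equation}
Then the set
$$
B:=\{(t,x,z):\ 0<t\leq\veps,\ \ a_l(t)\leq x_l\leq b_l(t),\ \ z\in\Gamma,\ \ |z|\leq t^n\}
$$
is closed in $M$. We call it a \emph{box} over $\sigma$. Strict inequalities define a dense subset $B^\circ$ of $B$ that is open in $M$, and we abbreviate $\op{B}:=\op{B^\circ}$. A semialgebraic homeomorphism of $B$ that fixes $B\setminus B^\circ$ pointwise extends by the identity to an element of $G(\op{B})$.

We replace $x_l$ by a semialgebraic coordinate $y_l(t,x_l)$ that maps $[a_l(t),b_l(t)]$ homeomorphically onto $[-1,1]$ for each $t$. Unless otherwise stated, $y_l$ is affine in $x_l$. With $w:=(y,z/t^n)$ we have
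$$
B\cong(0,\veps]\times\{w\in\R^{q-1}\times\Gamma:\ |w|\leq1\}.
$$
The path $\{w=0\}$ defines a point of $\wt\partial M\cap\op{B}$; both are called the \emph{axis} of $B$. The \emph{gauge} of $B$ is the function $u\in\Ss^*(M)$ equal to $\max\{t/\veps,|w|\}$ on $B$ and to $1$ outside $B$.

\begin{lem}[Small boxes]\label{small}
Let $\xi\in\partial M$ and let $W$ be a neighborhood of $\xi$ in $\bM$. For a suitable triangulation and suitable coordinates $y_l$ there is a box $B$ such that $\op{B}\subset W$ and $\wh u(\xi)\leq1/2$.
\end{lem}
\begin{proof}
Let $\p\in M_F$ represent $\xi\in D_j$ and let $\xi\in\op{U}\subset W$. Apply Lemma \ref{cofinal}(ii) to $(M\setminus U)\cup M_{j+1}$ and intersect with $M_j$. We obtain a closed semialgebraic subset $Y$ of $M$ with $\p\in Y_F$ and $Y\subset U\cap(M_j\setminus M_{j+1})$. It is locally compact, so $T:=\cl(Y)\setminus Y=\cl(Y)\setminus M$ is compact.

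Triangulate $\cl(M)$ compatibly with $M,U,Y,T$ and take the barycentric subdivision, so that $T$ is a full subcomplex. Let $\sigma\subset Y$ be the open simplex with $\p\in\sigma_F$. Since $\xi\notin M$, the point $\p$ lies in the extension of no compact semialgebraic subset of $M$. Hence $\tau:=\cl(\sigma)\setminus M=\cl(\sigma)\cap T$ is a non-empty proper closed face of $\sigma$. For the same reason $\lambda_v(\p)$ is infinitesimal for each vertex $v\notin\tau$ of $\sigma$.

Choose $v_0$ so that $\lambda_{v_0}(\p)$ is greatest; then $v_0\in\tau$. Choose $v_1\notin\tau$ so that $\lambda_{v_1}(\p)$ is greatest among the vertices of $\sigma$ outside $\tau$. Thus $t(\p)$ is infinitesimal and $x_l(\p)\leq e_l(t(\p))$, where $e_l(t):=1$ if $v_l\in\tau$ and $e_l(t):=t$ otherwise.

Lemma \ref{cofinal}(ii), applied to $M\cap(\cl(\sigma)\setminus\sigma)$, yields a closed semialgebraic subset $C$ of $M$ with $C\subset\sigma$ and $\p\in C_F$. As $\cl(C)\subset\sigma\cup\tau$, the function $\lambda_{v_1}$ vanishes at each zero of $\lambda_{v_l}$ in $\cl(C)$. We have $\lambda_{v_0}(\p)\geq1/(q+1)$, so \L ojasiewicz's inequality gives $N\geq2$ with $x_l(\p)\geq t(\p)^N$ for all $l$.

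Take $\veps:=1/2$, $n:=1$, $a_l:=t^N/2$ and $b_l:=2e_l$. The points in \eqref{star} lie in $\tau$, so these data define a box $B$. Every open simplex of $M$ that has $\sigma$ as a face meets the open set $U$, hence lies in it. Therefore $B\subset U$. Let $y_l$ be the piecewise affine function of $x_l$ that takes the values $-1,-\frac12,\frac12,1$ at $a_l,t^N,e_l,b_l$. Then $u(\p)\leq1/2$.
\end{proof}

\begin{lem}[Compression]\label{compress}
Let $B$ be a box with gauge $u$, let $V\subset\bM$ be a neighborhood of its axis and let $0<r<r'<1$. Some $g\in G(\op{B})$ maps $\{\wh u<r\}$ into $V$ and fixes each point of $\{\wh u>r'\}$.
\end{lem}
\begin{proof}
Put $s:=t/\veps$ and choose $\op{U}\subset V$ containing the axis. The function $s\mapsto\inf(\{|w|:\ (s,w)\in B\setminus U\}\cup\{1\})$ has semialgebraic graph and is positive for small $s$. Thus $U$ contains $C:=\{s\leq\delta,\ |w|\leq s^N\}$ for some $0<\delta<r$ and $N\geq1$.

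For $0<a\leq r$ let $\phi_a$ be the homeomorphism of $[0,1]$ that fixes $[r',1]$ pointwise, maps $r$ to $a$ and is affine on $[0,r]$ and on $[r,r']$. Let $\theta:[0,1]\to[0,1]$ be piecewise affine, equal to $1$ on $[0,r]$ and to $0$ on $[r',1]$. Let $g_1$ keep $w$ and replace $s$ by
$$
(1-\theta(|w|))s+\theta(|w|)\phi_\delta(s).
$$
Let $g_2$ keep $s$ and move $w$ along its ray, replacing $|w|$ by
$$
(1-\theta(s))|w|+\theta(s)\phi_{rs^N}(|w|).
$$
Convex combinations of increasing homeomorphisms of $[0,1]$ are homeomorphisms. Hence $g_1,g_2$ are semialgebraic homeomorphisms of $B$, equal to the identity where $u\geq r'$. The map $g:=g_2\circ g_1$ sends $\{u\leq r\}$ into $C$. As $\ol C\subset\op{U}$, the statement follows by taking closures.
\end{proof}

\begin{lem}[Straightening]\label{straight}
Let $B$ be a box over $\sigma$ and let $A\subset\wt\partial M\cap\op{B}$ be a finite set of points given by paths contained in $\sigma$. There exists $g\in G(\op{B})$, preserving $t$ and $z$ on $B$, such that $y$ is constant along the germ of each path of $g(A)$. If $A$ is a singleton, $g$ can be chosen to map it to the axis.
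\end{lem}
\begin{proof}
The sets $B\cap\sigma\cap\{t\geq\delta\}$ are compact, so $t$ tends to $0$ along each path of $A$. Thus these paths are graphs $y=y(t)\in(-1,1)^{q-1}$ over some interval $(0,\delta]$ with $\delta<\veps$. It is enough to make one coordinate $y_l$ constant on all of them without changing the other coordinates.

After shrinking $\delta$, the distinct $l$th coordinates of the paths are functions $\gamma_1<\cdots<\gamma_k$ on $(0,\delta]$. Choose real numbers $-1<c_1<\cdots<c_k<1$, with $c_1=0$ if $k=1$. Let $\phi_t$ be the piecewise affine homeomorphism of $[-1,1]$ that interpolates $\pm1\mapsto\pm1$ and $\gamma_i(t)\mapsto c_i$.

Write $B=B'\times[-1,1]$, where the last factor corresponds to $y_l$. The projections to $B'$ of the paths, restricted to $(0,\delta/2]$, form a closed subset of $B'$. It does not meet the closed set where $t\geq\delta$, or $|z|=t^n$, or $|y_i|=1$ for some $i\neq l$. Take a semialgebraic function $\theta:B'\to[0,1]$ equal to $1$ on the first set and to $0$ on the second. Replacing $y_l$ by $(1-\theta)y_l+\theta\phi_t(y_l)$ for $t\leq\delta$ gives the desired homeomorphism.
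\end{proof}

The next lemma uses the countability of the sets of values.

\begin{lem}\label{squeeze}
Let $Z\subset\partial M$ be compact and metrizable and let $W\supset Z$ be open in $\bM$. There exists a finite set $A\subset W\cap\wt\partial M$ such that for every open set $V\supset A$ some $g\in G(W)$ maps $Z$ into $V$. If $Z$ is a singleton, $A$ can be chosen to be a singleton.
\end{lem}
\begin{proof}
By Lemma \ref{small} there are boxes $B_1,\ldots,B_k$ with gauges $u_i$ such that $\op{B_i}\subset W$ and $Z\subset\bigcup_i\{\wh u_i<3/4\}$. They may come from different triangulations, and $k=1$ if $Z$ is a singleton. Let $A:=\{\alpha_1,\ldots,\alpha_k\}$ be the set of their axes. The compact set $\wh u_i(Z\cup A)$ is countable by Theorem \ref{weight}, so it misses an interval $[r_i,r_i']$ with $3/4<r_i<r_i'<1$. Define
$$
Z_0:=Z,\qquad Z_i:=(Z_{i-1}\setminus\{\wh u_i<r_i\})\cup\{\alpha_i\}.
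$$
Then $Z_i\subset Z\cup A$ and $Z_k\subset A$. By Lemma \ref{compress}, for each open set $V_i\supset Z_i$ some $g_i\in G(W)$ maps $Z_{i-1}$ into $V_i$. Start with $V_k:=V$ and put $V_{i-1}:=g_i^{-1}(V_i)$. Then $g:=g_k\circ\cdots\circ g_1$ maps $Z$ into $V$.
\end{proof}

\subsection{Horns}
From now on we fix one triangulation. Let $\alpha\in M_{F_1}$ with $\alpha(0)\notin M$. Its \emph{type} is the pair $(\sigma,\tau)$ of open simplices such that $\alpha\in\sigma_{F_1}$ and $\alpha(0)\in\tau$. Note that $\tau$ is a proper face of $\sigma$ disjoint from $M$. For each type we order the vertices of $\sigma$ once and for all, so that $v_0$ is a vertex of $\tau$ and $v_1$ is not. In the corresponding coordinates we may reparameterize $\alpha$ as $(\t,\alpha_2,\ldots,\alpha_q,0)$.

If $\alpha$ is semialgebraic, $n$ is large and $\veps$ is small, the functions $a_l:=\alpha_l-t^n$ and $b_l:=\alpha_l+t^n$ define a box, because the only point in \eqref{star} is $\alpha(0)$. We call it the \emph{horn} with axis $\alpha$, \emph{exponent} $n$ and \emph{length} $\veps$, and we give it the type of $\alpha$. Similar neighborhoods are used in \cite[4.9]{fg2}.

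\begin{lem}\label{horn}
Let $\alpha=(\t,\alpha_2,\ldots,\alpha_q,0)\in M_{F_1}$ be as above and let $[\alpha]\in\op{U}$. There exists $N$ with the following property. If $H$ is a horn of the type of $\alpha$ with exponent $n>N$ and $\alpha\in H_{F_1}$, then $H\cap\{t\leq\delta\}\subset U$ for some $\delta>0$.
\end{lem}
\begin{proof}
Choose $N$ so that the open set $U_{F_1}$ contains all points of $M_{F_1}$ whose coordinates differ from those of $\alpha$ by at most $\t^N$. As $2\t^n<\t^N$, it contains the fiber of $H_{F_1}$ over $t=\t$. Hence $\t$ is not in the extension of the semialgebraic set $t(H\setminus U)\subset(0,\infty)$, which therefore misses some interval $(0,\delta]$.
\end{proof}

In particular, each neighborhood of a point of $\wt\partial M$ contains the closures of horns with that axis, arbitrarily large exponent and arbitrarily small length.

\subsection{Moving compact sets into the set of formal paths}

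\begin{prop}\label{move}
Let $Z\subset\partial M$ be compact and metrizable and let $W\supset Z$ be open in $\bM$. There exists $h\in\Gg$, equal to the identity outside $W$, such that $h(Z)\subset\wh\partial M$. If $Z$ is a singleton, we can achieve $h(Z)\subset\wt\partial M$.
\end{prop}
\begin{proof}
Assume $Z\neq\varnothing$ and let $d$ be a pseudometric adapted to $Z$.

\smallskip\noindent{\em Step \em1.} \emph{Construction of the approximations.} Put $h_0:=\operatorname{id}$ and $\Hh_0:=\{W\}$. For $k\geq1$ we construct $h_k\in G(W)$ and a finite family $\Hh_k$ of sets $\op{H}$, where each $H$ is a horn of exponent $\geq k$ and length $\leq1/k$, such that:
\begin{itemize}
\item[(a)] The members of $\Hh_k$ are pairwise disjoint, they cover $h_k(Z)$ and each of them meets $h_k(Z)$. The closure of each one lies in a member of $\Hh_{k-1}$, called its \emph{parent}.
\item[(b)] $h_k\circ h_{k-1}^{-1}$ maps each member of $\Hh_{k-1}$ onto itself and is the identity outside their union.
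\item[(c)] $h_k^{-1}(P)$ has $d$-diameter $\leq1/k$ for each $P\in\Hh_k$.
\item[(d)] If $k\geq2$ and the axes of $P\in\Hh_k$ and of its parent lie in the same open simplex, then the coordinate $y$ of the parent is constant along the germ of the axis of $P$. This constant is $0$ if $Z$ is a singleton.
\end{itemize}

Suppose $h_{k-1}$ and $\Hh_{k-1}$ are given. The compact set $h_{k-1}(Z)$ is zero-dimensional by Corollary \ref{adapted}. Cover it by finitely many pairwise disjoint open sets $W_i$ that meet it, each contained in a member of $\Hh_{k-1}$, such that $h_{k-1}^{-1}(W_i)$ has $d$-diameter $\leq1/k$. Apply Lemma \ref{squeeze} to the compact set $Z_i:=h_{k-1}(Z)\cap W_i$ and to $W_i$. Let $A_i\subset W_i$ be the resulting finite set.

If $k=1$, put $\varphi:=\operatorname{id}$. If $k\geq2$, apply Lemma \ref{straight} in each member of $\Hh_{k-1}$ to those points of $\bigcup_iA_i$ in it whose paths lie in the simplex of its axis. Let $\varphi$ be the composition of the homeomorphisms so obtained. It preserves every open simplex of $M$.

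Choose horns of exponent $\geq k$ and length $\leq1/k$ whose axes are the points of $\varphi(A_i)$ and whose closures are pairwise disjoint subsets of $\varphi(W_i)$. Let $V_i$ be the union of the corresponding sets $\op{H}$. By the choice of $A_i$ some $g_i\in G(W_i)$ maps $Z_i$ into $\varphi^{-1}(V_i)$. Let $g$ be the composition of the $g_i$ and put $h_k:=\varphi\circ g\circ h_{k-1}$. Let $\Hh_k$ consist of those new sets $\op{H}$ that meet $h_k(Z)$. Conditions (a), (b) and (d) hold by construction, and (c) holds because $h_k^{-1}(V_i)\subset h_{k-1}^{-1}(W_i)$.

\smallskip\noindent{\em Step \em2.} Call a decreasing sequence $(P_k)_k$ with $P_k\in\Hh_k$ a \emph{branch}. We claim: \emph{each branch is a basis of neighborhoods of a point of $\wh\partial M$, which lies in $\wt\partial M$ if $Z$ is a singleton}.

Write $P_k=\op{H_k}$, where $H_k$ has axis $\alpha^k$ and exponent $n_k\geq k$. As $H_{k+1}\subset H_k$, the simplex of $\alpha^k$ is a face of the simplex of $\alpha^{k+1}$. Thus these simplices coincide for all $k\geq k_0$. By (d), in the coordinates of $H_k$ we have
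$$
\alpha^{k+1}=\alpha^k+(0,c_k,0)\,\t^{n_k}\qquad\text{with $c_k\in\R^{q-1}$, for $k\geq k_0$}.
$$
In particular, these paths have the same limit point, hence the same type and the same coordinates $(t,x,z)$. The exponents $n_k$ are integers that tend to infinity, so
$$
\alpha:=\alpha^{k_0}+\sum_{k\geq k_0}(0,c_k,0)\,\t^{n_k}
$$
is a tuple of Puiseux series with $\alpha(0)=\alpha^{k_0}(0)\notin M$. If $Z$ is a singleton, $\alpha=\alpha^{k_0}$.

The inequalities $|\alpha^i-\alpha^k|\leq\t^{n_k}$, valid for $i\geq k\geq k_0$, pass to the limit. Thus $\alpha\in(H_k)_{F_1}$ and $[\alpha]\in\ol{H_{k+1}}\subset P_k$ for all $k\geq k_0$. Let $[\alpha]\in\op{U}$. By Lemma \ref{horn} there are $k\geq k_0$ and $\delta>0$ with $H_k\cap\{t\leq\delta\}\subset U$. For $i\geq\max\{k,1/\delta\}$ we get $H_i\subset U$, so $P_i\subset\op{U}$. The claim is proved.

\smallskip\noindent{\em Step \em3.} \emph{Passage to the limit.} For $P\in\Hh_k$ put $P':=h_k^{-1}(P)$. Let $Q_k$ be the union of the members of $\Hh_k$ and let $Q_k':=h_k^{-1}(Q_k)$. By (a) and (b), for $i\geq k$ we have $h_i(P')=P$, and $h_i=h_k$ outside $Q'_k$.

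Along a branch the sets $P'_k$ meet $Z$ and satisfy $\ol{P'_{k+1}}\subset P_k'$. By compactness they share a point of $Z$, and by (c) they form a basis of neighborhoods of it. Each point of $\bigcap_kQ'_k\supset Z$ determines a unique branch. Consequently $Z=\bigcap_kQ'_k$, and the points of $Z$ correspond bijectively to the branches. By Step 2 the same is true for the points of $\bigcap_kQ_k$.

Define $h:=h_k$ outside $Q'_k$ for every $k$. Let $h$ map each point of $Z$ to the point of $\bigcap_kQ_k$ with the same branch. Then $h$ is a bijection of $\bM$ that is the identity outside $W$. It is continuous off $Z$ because $\ol{Q'_{k+1}}\subset Q'_k$. It is continuous at the points of $Z$ by Step 2, because $h(P')\subset P$ for all $P$. Hence $h$ is a homeomorphism. Finally, $h(M)=M$ because each $h_k$ preserves $M$ and both $Z$ and $h(Z)$ lie in $\partial M$.
\end{proof}

\subsection{Closed metrizable subspaces and orbits}

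\begin{proof}[Proof of Theorem \ref{closed}]
A compact Hausdorff space is metrizable if and only if it is second countable. Thus (i) and (ii) are equivalent by Theorem \ref{weight}.

(iii) $\Rightarrow$ (i) We may assume $Z\subset M\cup\wh\partial M$. Each set $Z\cap D_j$ is $\sigma$-compact by Lemma \ref{cofinal}, and each $\wh f$ is locally constant on it by Lemma \ref{extremum}. Hence (ii) holds, and so does (i).

(i) $\Rightarrow$ (iii) The sets $D_i$ are invariant under $\Gg$ and $D_i\subset\ol{M_{j+1}}$ for $i>j$. By descending induction on $j$ it is therefore enough to find $h\in\Gg$ that fixes $\ol{M_{j+1}}$ pointwise and maps $Y:=Z\cap D_j$ into $\wh\partial M$.

Let $d$ be adapted to $Z$; it induces the topology of $Z$. The set $Y$ is closed in the open set $\Omega:=\bM\setminus\ol{M_{j+1}}$. Thus it is locally compact, second countable and zero-dimensional. If $Y$ is compact, apply Proposition \ref{move} with $W:=\Omega$. Otherwise $Y$ is a disjoint union of non-empty compact relatively open sets $Y_1,Y_2,\ldots$ After splitting each one into finitely many pieces, we may assume that their $d$-diameters tend to $0$. Put
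$$
r_n:=\min\{1/n,d(Y_n,Y\setminus Y_n)\}>0,\qquad W_n:=\{\xi\in\Omega:\ d(\xi,Y_n)<r_n/3\}.
$$
The open sets $W_n$ are pairwise disjoint and their $d$-diameters tend to $0$. By Proposition \ref{move} there is $g_n\in\Gg$, equal to the identity outside $W_n$, with $g_n(Y_n)\subset\wh\partial M$. Let $h$ be the bijection that equals $g_n$ on $W_n$ and the identity elsewhere. It preserves $M$, and it only remains to check that it is continuous at each point $\xi\notin\bigcup_nW_n$.

If $\xi\notin Z$, then $d(\xi,Z)>0$, because $Z$ is compact and $d$ is adapted to it. Thus a neighborhood of $\xi$ meets only finitely many $W_n$, and there $h$ is a finite composition of the $g_n$. If $\xi\in Z$, note that $g_1\circ\cdots\circ g_n$ converges to $h$ uniformly with respect to $d$. Hence $d(h(\eta),\xi)\to0$ as $\eta\to\xi$. The $d$-balls centered at $h(\xi)=\xi$ form a basis of neighborhoods, so $h$ is continuous at $\xi$, as required.
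\end{proof}

\begin{remark}\label{recover}
By \cite[4.3, 4.6]{fg2} the closure of $\partial M\setminus\wh\partial M$ is $X:=\ol{\partial M_{\geq2}}=\partial M_{\geq2}\cup\rho_1(M)$, which is invariant under $\Gg$. By Theorem \ref{closed} the interior of a closed metrizable set does not meet $X$, while every closed set disjoint from $X$ is metrizable. Thus $\bM\setminus X$ is the set of points with a metrizable neighborhood, which is \cite[Thm.~4.12]{fg2}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{local}]
First countability was proved in Corollary \ref{adapted}. By Proposition \ref{move} each orbit in $\partial M$ meets $\wt\partial M$.

Let $\alpha,\alpha'$ be semialgebraic paths of the same type $(\sigma,\tau)$. Put $n:=1$, $a_l:=\frac12\min\{\alpha_l,\alpha'_l\}$ and $b_l:=2\max\{\alpha_l,\alpha_l'\}$, and take $\veps$ small. The points in \eqref{star} lie in $\tau$, so we obtain a box $B$ with $[\alpha],[\alpha']\in\op{B}$. By Lemma \ref{straight} both points are in the orbit of the axis of $B$. As there are finitely many types, $\partial M$ contains finitely many orbits.

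Finally, the maps $(\lambda_v)_v\mapsto(c_v\lambda_v)_v/\sum_vc_v\lambda_v$ with all $c_v>0$ are semialgebraic homeomorphisms of $M$. They act transitively on each of its finitely many open simplices.
\end{proof}

\appendix
\section{Subspaces that are not closed}

Let $M:=[-1,1]\times(0,1]$, with coordinates $(x,t)$. Let $R$ be the Levi-Civita field of series $\sum_kc_k\t^{q_k}$ with real coefficients and rational exponents $q_k\to+\infty$. It is real closed and complete for the $\t$-adic metric. The argument of \ref{paths} shows that for each $a\in I:=\{a\in R:\ |a|\leq1\}$ the pair $(a,\t)$ represents a point of $\partial M$.

Each set $\op{U}$ pulls back to an open subset of $I$, and the sets $U=\{|x-p(t)|<t^n\}$, where $p$ is a finite series, give a basis of $I$. We may therefore regard $I$ as a subspace of $\partial M$. Then $\wh\partial M$ is the union of the sets $I_e:=I\cap\R[[\t^{1/e}]]$ for $e\geq1$, which are complete and closed in $I$.

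\begin{examples}\label{ex}
(i) \emph{Paracompactness cannot be omitted in Theorem} \ref{arbitrary}(ii). Let $Z:=M\cup(I\cap\R)$. The set $Z\setminus M$ is closed in $Z$, discrete and uncountable, so every function is locally constant on it. As $Z$ is separable, it is not metrizable.

\smallskip
(ii) \emph{There is a separable metrizable set $Z\subset\partial M$ such that $h(Z)\not\subset\wh\partial M$ for all $h\in\Gg$.} Let $L\subset I$ be the set of series with rational coefficients, which is complete and separable. Consider the countably many pairs $(p,n)$ where $p\in L$ is a finite series, $n\geq1$ is an integer and $p+\t^n\in I$. For such a pair and $c\in[0,1]$ put $\xi_c:=p+c\t^n\in\partial M$.

For each $g\in\Ss^*(M)$ the bounded function $c\mapsto\wh g(\xi_c)$ has semialgebraic graph, so it has one-sided limits. Hence the one-sided limits $\xi_c^+$ (for $c<1$) and $\xi_c^-$ (for $c>0$) exist in the compact space $\partial M$. Let $\Delta$ be the set of all of them and let $\Delta^0$ be the countable subset with $c\in\Q$. When $c'$ tends to $c$ from the right (resp.\ left), both $\xi_{c'}^+$ and $\xi_{c'}^-$ tend to $\xi_c^+$ (resp.\ $\xi_c^-$). Thus $\Delta$ is compact and $\Delta^0$ is dense in it. The truncation $f$ of $(x-p(t))/t^n$ to $[0,1]$ satisfies $\wh f(\xi_c^\pm)=c$. Consequently $\Delta$ has no isolated points, and by Theorem \ref{weight} \emph{each second countable subspace of $\Delta$ is countable}.

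Let $Z$ be the union of $L$ and all the sets $\Delta^0$. As $Z\setminus L$ is countable, $Z$ is second countable by Theorem \ref{weight}. Suppose that $h(Z)\subset\wh\partial M$ for some $h\in\Gg$. By Baire's theorem one of the closed subsets $L\cap h^{-1}(I_e)$ of $L$ has interior points. So for a suitable pair $(p,n)$ we have $h(\xi_c)\in I_e$ for all rational $c$, and then $h(\Delta^0)\subset\ol{I_e}\cap\wh\partial M=I_e$. The set $h(\Delta)\cap I_e$ is thus a non-empty complete separable metric space without isolated points. Its preimage under $h$ is an uncountable second countable subspace of $\Delta$, which is a contradiction.
\end{examples}

\end{document}
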